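\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
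\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ball}{\operatorname{ball}}

\begin{document}

\title[Injective algebras as free semigroupoid algebras]{All countably generated properly infinite injective von Neumann algebras are free semigroupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for an arbitrary directed graph, which von Neumann algebras are free semigroupoid algebras of that graph. For a countable transitive graph which is neither a point nor a cycle, they are exactly the countably generated, properly infinite, injective ones. In particular, every injective factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$ with separable predual is a free semigroup algebra. The proof combines finite dimensional interpolation with the Baire category theorem, and shows that self-adjointness is generic. It follows that a graph admits a self-adjoint free semigroupoid algebra if and only if it is a disjoint union of countable transitive graphs.
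\end{abstract}

\maketitle

\section{Introduction}

A free semigroup algebra is the unital WOT-closed algebra generated by isometries with pairwise orthogonal ranges. These algebras were introduced by Davidson and Pitts \cite{DP99} as invariants for representations of Cuntz algebras. Davidson, Katsoulis and Pitts \cite{DKP01} showed that each of them is built from an analytic part and a left ideal of a von Neumann algebra, and asked whether the analytic part can be absent. Read \cite{Rea05} proved that it can, by constructing two isometries whose free semigroup algebra is $B(\cH)$; see also Davidson's account \cite{Dav06}. The structure theory was developed further by Davidson, J. Li and Pitts \cite{DLP05} and by Kennedy \cite{Ken13}, and was carried over to countable directed graphs by Davidson, Dor-On and B. Li \cite{DDL20}.

Let $G=(V,E,r,s)$ be a directed graph with $V\neq\emptyset$. We place no restriction on its size, and call it \emph{countable} when $V$ and $E$ are finite or countably infinite. A path of length $|\lambda|=n$ is a word $\lambda=e_1\dots e_n$ with $s(e_i)=r(e_{i+1})$. It goes from $s(\lambda)=s(e_n)$ to $r(\lambda)=r(e_1)$, and is a cycle if these vertices agree. Vertices are paths of length $0$, and are not counted as cycles. The set of all paths is denoted by $E^\bullet$.

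\begin{definition}
A \emph{Toeplitz-Cuntz-Krieger} (TCK) family $\rS=(S_v,S_e)$ for $G$ on $\cH$ consists of pairwise orthogonal projections $S_v$, $v\in V$, and operators $S_e$, $e\in E$, such that
$$
S_e^*S_e=S_{s(e)} \quad\text{and}\quad \sum_{e\in F}S_eS_e^*\le S_v \ \text{ for all finite } F\subseteq r^{-1}(v).
$$
It is \emph{fully supported} if every $S_v$ is non-zero. It is \emph{fully coisometric} if $\sum_{r(e)=v}S_eS_e^*=S_v$ strongly whenever $r^{-1}(v)\ne\emptyset$. The WOT-closed algebra $\fS$ generated by $\rS$ is the \emph{free semigroupoid algebra} of $\rS$.
\end{definition}

\begin{hypothesis}
All TCK families are non-degenerate, that is, $\sum_{v\in V}S_v=I$ strongly.
\end{hypothesis}

Fully coisometric families are in particular Cuntz-Krieger (CK) families. We put $S_\lambda=S_{e_1}\cdots S_{e_n}$ for $\lambda=e_1\dots e_n$. Then $\fS$ is the WOT-closed span of the $S_\lambda$, and
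\begin{equation}\label{eq:orth}
S_\lambda^*S_\mu=\delta_{\lambda,\mu}S_{s(\lambda)}\qquad\text{when } |\lambda|=|\mu|.
\end{equation}

\begin{definition}
A graph is \emph{transitive} if it has a path from each vertex to each vertex. A transitive graph is a \emph{point} if it has no edges, and is \emph{branching} if some vertex is the range of two distinct edges.
\end{definition}

A transitive graph is thus a point, a cycle of some length $n\geq 1$, or branching. By \cite[Theorem 4.3 and Corollary 6.13]{DDL20}, a countable graph with a fully supported family for which $\fS$ is self-adjoint is a disjoint union of transitive graphs. In the other direction, \cite[Theorem 10.11]{DDL20} combines Read's isometries with the Road Coloring Theorem to realize $B(\cH)$ for finite, aperiodic, in-degree regular transitive graphs. Dor-On and Linden then used periodic road coloring to settle existence for all finite graphs.

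\begin{theorem}[Dor-On and Linden \cite{DL}]\label{t:DL}
A finite graph has a fully supported CK family with self-adjoint free semigroupoid algebra precisely when it is a disjoint union of transitive graphs. For a finite branching graph, $B(\ell^2)$ is a free semigroupoid algebra.
\end{theorem}

This leaves open which infinite graphs have self-adjoint free semigroupoid algebras, and which von Neumann algebras arise. Even for one vertex with two loops, Read's example has remained essentially the only one available; see the comments in \cite[Section 10]{DDL20} and in \cite{JM}. Our main theorem answers both questions, with no countability assumption on the graph and no separability assumption on the Hilbert space. A von Neumann algebra is \emph{countably generated} if a countable set generates it as a von Neumann algebra. This always holds when the predual is separable.

\begin{theorem}\label{t:main}
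Let $G$ be a directed graph and $M\subseteq B(\cH)$ a von Neumann algebra. Then $M$ is the free semigroupoid algebra of a fully supported TCK family for $G$ if and only if $G$ is a disjoint union of countable transitive graphs $G_i$, and $M=\bigoplus_i M_i$ with non-zero summands such that
\begin{enumerate}
\item $M_i\cong\bC$ if $G_i$ is a point;
\item $M_i\cong \mathrm{M}_n(Z)$ for a countably generated abelian von Neumann algebra $Z$ if $G_i$ is a cycle of length $n$;
\item $M_i$ is countably generated, properly infinite and injective if $G_i$ is branching.
\end{enumerate}
Any such family is fully coisometric, and hence is a CK family.
\end{theorem}

For example, the hyperfinite $\mathrm{II}_\infty$ factor and all injective type $\mathrm{III}$ factors with separable predual are free semigroup algebras on $d$ generators, for every $2\le d\le\aleph_0$. This may be compared with Mar\'echal's theorem \cite{Mar75}, by which such factors are generated \emph{as von Neumann algebras} by representations of any separable C*-algebra that is not of type I.

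The main step is Theorem \ref{t:generic}. It says that inside a properly infinite injective algebra $M$ with separable predual, a generic fully coisometric family of a countable branching graph satisfies $\fS=M$. We use neither Read's isometries nor road coloring, so we also obtain new proofs of Read's theorem and of Theorem \ref{t:DL}.

In Section \ref{s:interp} we prove an interpolation result, with control of norms, on finite dimensional coinvariant subspaces. In Section \ref{s:inj} we show that it applies after a small perturbation of any fully coisometric family. From this we deduce the genericity theorem, and then remove the separability assumption. Section \ref{s:main} contains the necessary conditions and the proof of Theorem \ref{t:main}.

\section{Finite dimensional interpolation}\label{s:interp}

In this section and the next, $G$ is a countable branching graph. In particular, every vertex receives an edge and lies on a cycle.

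Let $\cT(G)$ be the universal C*-algebra for the TCK relations, with generators $t_v,t_e$, and let $\cA$ be the norm closed span of $\{t_\lambda:\lambda\in E^\bullet\}$. Put $\cU=\cT(G)^{**}$ and let $\cB$ be the weak-$*$ closure of $\cA$ in $\cU$. We write $\ball(\cdot)$ for closed unit balls. Since $\cB$ is canonically $\cA^{**}$, Goldstine's theorem shows that $\ball(\cA)$ is weak-$*$ dense in $\ball(\cB)$.

A TCK family $\rS$ determines a normal $*$-homomorphism $\pi_\rS$ from $\cU$ onto the von Neumann algebra $W^*(\rS)$, with $\pi_\rS(t_\lambda)=S_\lambda$. Recall that a surjective $*$-homomorphism of C*-algebras maps the closed unit ball onto the closed unit ball.

\begin{definition}
A TCK family $\rS$ \emph{boundedly generates} a von Neumann algebra $M$ if $\pi_\rS(\ball(\cA))$ is a weak-$*$ dense subset of $\ball(M)$.
\end{definition}

In this case $\fS=W^*(\rS)=M$, in every faithful normal representation of $M$. The bound on norms is what will let us express generation by countably many open conditions.

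Let $\cB_k$ be the weak-$*$ closed span of $\{t_\lambda:|\lambda|\ge k\}$, and put $\cJ=\bigcap_{k}\cB_k$. This is the ideal behind the structure theorem of \cite{DKP01}, formed in the universal representation. The next lemma is a version of arguments from \cite{DKP01, DLP05, DDL20}, and we include the short proof.

\begin{lemma}\label{l:P}
The space $\cJ$ is a two-sided ideal of $\cB$, and $\cJ=\cU P$ for a projection $P\in\cJ$. A TCK family $\rS$ boundedly generates $W^*(\rS)$ if and only if $\pi_\rS(P)=I$.
\end{lemma}

\begin{proof}
For each path $\lambda$, the sets $t_\lambda\cB_k$, $\cB_kt_\lambda$ and $t_\lambda^*\cB_{k+|\lambda|}$ lie in $\cB_k$, the last one by \eqref{eq:orth}. Multiplication is separately weak-$*$ continuous, so $\cJ$ is a two-sided ideal of $\cB$ and a weak-$*$ closed left ideal of $\cU$. The latter fact yields $P$.

Suppose that $\pi_\rS(P)=I$. A contraction in $W^*(\rS)$ has the form $\pi_\rS(y)=\pi_\rS(yP)$ with $y\in\ball(\cU)$. Since $yP\in\ball(\cB)$, it lies in the weak-$*$ closure of $\pi_\rS(\ball(\cA))$.

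Conversely, suppose that $\rS$ boundedly generates $W^*(\rS)$. By compactness, $\pi_\rS(\ball(\cB))=\ball(W^*(\rS))$. Fix $v\in V$. For each $k$, choose a cycle $\mu$ at $v$ with $|\mu|\ge k$ and $y\in\ball(\cB)$ with $\pi_\rS(y)=S_\mu^*$. Then $b_k=yt_\mu\in\ball(\cB_k)$ and $\pi_\rS(b_k)=S_v$. A weak-$*$ cluster point $b$ of $(b_k)$ belongs to $\cJ$, and so
$$
S_v=\pi_\rS(b)=\pi_\rS(bP)=S_v\pi_\rS(P).
$$
Summing over $v$ gives $\pi_\rS(P)=I$.
\end{proof}

A subspace $\cV$ is \emph{coinvariant} for $\rS$ if $S_\lambda^*\cV\subseteq\cV$ for all $\lambda\in E^\bullet$. We write $Q_\cV$ for the orthogonal projection onto $\cV$. Finite dimensional coinvariant subspaces were analyzed by Davidson, Kribs and Shpigel \cite{DKS01}, and for graphs by Fuller \cite{Ful11}. The following is close to a combination of their results with the Kaplansky density theorems of \cite{DLP05, DDL20}, but it has a direct proof.

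\begin{proposition}\label{p:interp}
Let $\rS$ be a fully coisometric family with a finite dimensional coinvariant subspace $\cV\ne0$, and put $\theta(y)=Q_\cV\pi_\rS(y)|_\cV$ for $y\in\cU$. If the operators $\theta(t_\lambda)$ span $B(\cV)$, then $\theta(\ball(\cA))$ is norm dense in $\ball(B(\cV))$.
\end{proposition}

\begin{proof}
The map $\theta$ is weak-$*$ continuous and preserves adjoints. It is multiplicative on $\cB$ because $\cV$ is coinvariant, and $\theta(\cB)=B(\cV)$.

We first show that $\theta(\cJ)\neq0$. As $\cV$ is invariant under the projections $S_v$, it has an orthonormal basis $\xi_1,\dots,\xi_n$ with each $\xi_j$ in the range of some $S_{v_j}$. Fix $k\geq 1$. We have $\sum_{|\lambda|=k}S_\lambda S_\lambda^*=I$ and $S_\lambda^*\xi_1\in\cV$, so
$$
1=\sum_{|\lambda|=k}\|S_\lambda^*\xi_1\|^2=\sum_{j=1}^n\sum_{|\lambda|=k}|\langle\xi_1,S_\lambda\xi_j\rangle|^2 .
$$
Choose $j$ so that the numbers $c_\lambda=\langle\xi_1,S_\lambda\xi_j\rangle$ satisfy $c:=(\sum_{|\lambda|=k}|c_\lambda|^2)^{1/2}\ge n^{-1/2}$. Note that $c_\lambda=0$ unless $s(\lambda)=v_j$. Hence, by \eqref{eq:orth}, the series
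$$
a_k=c^{-1}\sum_{|\lambda|=k}c_\lambda t_\lambda
$$
converges in norm and $a_k^*a_k=t_{v_j}$. Thus $a_k\in\ball(\cB_k)$, and $\langle\theta(a_k)\xi_j,\xi_1\rangle=c$ gives $\|\theta(a_k)\|\ge n^{-1/2}$. Let $b$ be a weak-$*$ cluster point of $(a_k)$. Then $b\in\cJ$, and $\|\theta(b)\|\ge n^{-1/2}$ because $\cV$ is finite dimensional.

It follows that $\theta(\cJ)$ is a non-zero two-sided ideal of $B(\cV)$, so it is all of $B(\cV)$. Since $P$ is a right identity for $\cJ$, we get $\theta(P)=I_\cV$. Now $P\cU P$ is a von Neumann algebra contained in $\cB$, so the restriction of $\theta$ to it is a $*$-homomorphism. This restriction is onto, as $\theta(PyP)=\theta(y)$ for $y\in\cB$. Therefore $\theta(\ball(\cB))=\ball(B(\cV))$, and Goldstine's theorem finishes the proof.
\end{proof}

\section{Injective algebras as free semigroupoid algebras}\label{s:inj}

We begin by showing that the spanning hypothesis of Proposition \ref{p:interp} can be achieved by a small perturbation. Let $G_0=(V_0,E_0)$ be a finite branching graph. Let $\cV_v$, $v\in V_0$, be Hilbert spaces of the same finite dimension $N\ge1$, and put
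$$
\cV=\bigoplus_{v\in V_0}\cV_v,\qquad \cW_v=\bigoplus_{e\in E_0,\ r(e)=v}\cV_{s(e)}.
$$
Write $A_v\in B(\cV)$ for the projection onto $\cV_v$. A tuple of isometries $W_v:\cV_v\to\cW_v$ determines operators $A_e=A_{r(e)}A_eA_{s(e)}$ by the formula
$$
W_v\eta=(A_e^*\eta)_{e\in E_0,\ r(e)=v},\qquad \eta\in\cV_v .
$$
We call the tuple \emph{irreducible} if the products $A_\lambda$, $\lambda\in E_0^\bullet$, span $B(\cV)$.

\begin{lemma}\label{l:irred}
For every tuple of isometries $(W_v)$ and every $\varepsilon>0$, there are unitaries $y_v$ on $\cW_v$ with $\|y_v-I\|<\varepsilon$ such that $(y_vW_v)$ is irreducible.
\end{lemma}

\begin{proof}
We first exhibit one irreducible tuple. Identify each $\cV_v$ with $\bC^N$, and let $d_v$ be the in-degree of $v$ in $G_0$. Every $d_v$ is at least $1$ and some $d_v$ is at least $2$, so $|E_0|\ge|V_0|+1$. A spanning tree of the underlying undirected graph therefore omits at least two edges $f$ and $g$. Let $u_f$ be a diagonal unitary on $\bC^N$ with distinct eigenvalues, let $u_g$ be the cyclic shift, and put $u_e=I$ for all other edges. The operators $A_e'=d_{r(e)}^{-1/2}u_e:\cV_{s(e)}\to\cV_{r(e)}$ come from a tuple of isometries $(W_v')$.

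A subspace invariant under all $A_v$ and $A'_e$ has the form $\bigoplus_v\cL_v$, with $u_e\cL_{s(e)}\subseteq\cL_{r(e)}$. By transitivity all $\cL_v$ have the same dimension, so these inclusions are equalities. The edges of the tree show that all $\cL_v$ are the same subspace of $\bC^N$. It is invariant under $u_f$ and $u_g$, and hence is $0$ or $\bC^N$. By Burnside's theorem, $(W'_v)$ is irreducible.

As $\cW_v$ is finite dimensional, there are self-adjoint operators $h_v$ on $\cW_v$ with $e^{ih_v}W_v=W_v'$. For real $\tau$, let $A_\lambda(\tau)$ be the operators determined by $(e^{i\tau h_v}W_v)$. Choose paths $\lambda_1,\dots,\lambda_m$ for which the $A_{\lambda_j}(1)$ form a basis of $B(\cV)$. The determinant of $A_{\lambda_1}(\tau),\dots,A_{\lambda_m}(\tau)$ with respect to this basis is real analytic in $\tau$ and equals $1$ at $\tau=1$. It is therefore non-zero for all sufficiently small $\tau>0$, and we take $y_v=e^{i\tau h_v}$.
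\end{proof}

Next we recall how fully coisometric families are assembled. Let $\cH=\bigoplus_{v\in V}\cH_v$, with every $\cH_v$ separable and infinite dimensional, and let $S_v$ be the projection onto $\cH_v$. The spaces $\cK_v=\bigoplus_{r(e)=v}\cH_{s(e)}$ are also separable and infinite dimensional. Let $\iota_e:\cH_{s(e)}\to\cK_{r(e)}$ be the inclusion of the summand indexed by $e$. Any choice of unitaries $U_v:\cH_v\to\cK_v$ gives a fully coisometric family through
\begin{equation}\label{eq:assemble}
S_e=U_{r(e)}^*\,\iota_e\,S_{s(e)}.
\end{equation}

\begin{proposition}\label{p:typeI}
Let $\rT$ be a fully coisometric family on a separable Hilbert space $\cH$, with every $\cH_v=T_v\cH$ infinite dimensional, and let $x\in\ball(B(\cH))$. There are fully coisometric families $\rS^{m}$ on $\cH$ with $S^m_v=T_v$, and elements $a_m\in\ball(\cA)$, such that $S^m_e\to T_e$ strongly for each $e\in E$ and $\pi_{\rS^m}(a_m)\to x$ weakly.
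\end{proposition}

\begin{proof}
Let $F\subseteq E$ be finite, let $\cD=\bigoplus_v\cD_v$ be finite dimensional with $\cD_v\subseteq\cH_v$, and let $\varepsilon>0$. It suffices to find a fully coisometric $\rS$ with $S_v=T_v$, and $a\in\ball(\cA)$, such that
\begin{equation}\label{eq:goal}
\|(S_e-T_e)Q_\cD\|\le\varepsilon\ \text{ for } e\in F,\qquad \|Q_\cD(\pi_\rS(a)-x)Q_\cD\|\le\varepsilon .
\end{equation}
Indeed, all the operators involved are contractions, so we may then let $F$ increase to $E$, let $\cD$ increase to a dense subspace, and let $\varepsilon\to0$.

Choose a finite branching subgraph $G_0=(V_0,E_0)$ which contains $F$ and every $v$ with $\cD_v\neq0$. To obtain one, add two distinct edges with a common range, and join each of the finitely many vertices involved to a fixed vertex by paths in both directions. For $v\in V_0$ form the orthogonal sum
$$
\cR_v=\sum_{e\in E_0,\ r(e)=v}T_e\cD_{s(e)}\subseteq\cH_v .
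$$
Choose subspaces $\cV_v$ with $\cD_v+\cR_v\subseteq\cV_v\subseteq\cH_v$, all of the same finite dimension $N\geq 1$. Define $\cV\subseteq\cH$ and $\cW_v\subseteq\cK_v$ as above. The rule $T_e\xi\mapsto\iota_e\xi$, for $\xi\in\cD_{s(e)}$, defines an isometry from $\cR_v$ into $\cW_v$. Since $\dim\cW_v\ge N$, it extends to an isometry $W_v:\cV_v\to\cW_v$. Let $y_v$ be the unitaries given by Lemma \ref{l:irred}.

For $v\in V_0$ extend $y_vW_v$ to a unitary $U_v:\cH_v\to\cK_v$, and for $v\notin V_0$ choose any unitary $U_v:\cH_v\to\cK_v$. Define $\rS$ by \eqref{eq:assemble}. If $e\in E_0$, $v=r(e)$ and $\xi\in\cD_{s(e)}$, then
$$
\|T_e\xi-S_e\xi\|=\|U_vT_e\xi-\iota_e\xi\|=\|(y_v-I)\iota_e\xi\|\le\varepsilon\|\xi\| .
$$
This is the first half of \eqref{eq:goal}.

Since $U_v\cV_v\subseteq\cW_v$, the space $\cV$ is coinvariant for $\rS$. More precisely, $S_e^*|_\cV=0$ for $e\notin E_0$, while for $e\in E_0$ we have $S_e^*|_\cV=A_e^*$, where the $A_e$ are determined by the irreducible tuple $(y_vW_v)$. Proposition \ref{p:interp} now provides $a\in\ball(\cA)$ with $\|Q_\cV(\pi_\rS(a)-x)Q_\cV\|\le\varepsilon$. As $\cD\subseteq\cV$, the second half of \eqref{eq:goal} follows.
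\end{proof}

To pass from $B(\cH)$ to other algebras, we use Connes' theorem that injectivity implies approximate finite dimensionality (see also \cite[Chapter XVI]{Tak03}), together with the description of the properly infinite case by Elliott and Woods.

\begin{theorem}[\cite{Con76, EW76}]\label{t:AFD}
A properly infinite injective von Neumann algebra with separable predual is the weak-$*$ closure of an increasing sequence of unital finite dimensional subfactors.
\end{theorem}

Let $M\neq0$ be such an algebra. Fix pairwise orthogonal projections $p_v\in M$, $v\in V$, which sum to $I$ and are each Murray--von Neumann equivalent to $I$. They exist because $M$ is properly infinite. Let $X(M)$ be the set of fully coisometric families in $M$ with $S_v=p_v$ for all $v$. We give it the topology of strong convergence of each $S_e$. On bounded sets the strong topology is the same in all faithful normal representations, so we may assume that $M$ acts on a separable Hilbert space.

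\begin{theorem}\label{t:generic}
Let $G$ be a countable branching graph, and let $M\neq0$ be a properly infinite injective von Neumann algebra with separable predual. Then $X(M)$ is a non-empty Polish space without isolated points, and the families which boundedly generate $M$ form a dense $G_\delta$ subset of $X(M)$.
\end{theorem}

\begin{proof}
Split each $p_v$ into an infinite sequence of projections equivalent to $I$. This gives an isomorphism $M\cong M\mathbin{\overline\otimes}B(\ell^2(V\times\bN))$ which carries $p_v$ to $I\otimes q_v$, where $q_v$ is the projection onto $\ell^2(\{v\}\times\bN)$. Tensoring the subfactors of Theorem \ref{t:AFD} with $B(\ell^2(V\times\bN))$, we obtain unital subfactors $N_1\subseteq N_2\subseteq\dots$ of $M$ with weak-$*$ dense union. Each $N_n$ is isomorphic to $B(\ell^2)$ and contains every $p_v$ as a projection of infinite rank. By \eqref{eq:assemble}, some $\rS^0\in X(M)$ lies in $N_1$.

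Let $\Gamma$ be the group of unitaries in $M$ which commute with every $p_v$. It is the unitary group of a von Neumann algebra on a separable Hilbert space, so it is Polish in the strong topology. The map
$$
\Gamma\to X(M),\qquad u\mapsto(p_v,uS^0_e),
$$
is a bijection, with inverse $\rS\mapsto\sum_eS_e(S^0_e)^*$. It is a homeomorphism because the ranges of the $S^0_e$ span a dense subspace. Thus $X(M)$ is Polish. Multiplying $u$ by scalars close to $1$ shows that there are no isolated points.

We claim that the families which lie in some $N_n$ are dense in $X(M)$. Write $u\in\Gamma$ as $e^{ih}$, where $h=h^*\in M$ commutes with every $p_v$. By Kaplansky's density theorem, $h$ is the strong limit of a bounded sequence of self-adjoint elements $h_j\in N_{n_j}$. The elements $h_j'=\sum_vp_vh_jp_v\in N_{n_j}$ also converge strongly to $h$. Hence the unitaries $e^{ih_j'}\in\Gamma\cap N_{n_j}$ converge strongly to $u$, which proves the claim.

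The weak-$*$ topology of $\ball(M)$ has a countable base $(O_j)$ of non-empty open sets. The families which boundedly generate $M$ are exactly the elements of $\bigcap_jX_j$, where
$$
X_j=\{\,\rS\in X(M):\pi_\rS(a)\in O_j\text{ for some }a\in\ball(\cA)\,\}.
$$
The map $\rS\mapsto\pi_\rS(a)$ is strongly continuous when $a$ is a linear combination of the $t_\lambda$. By uniform approximation the same holds for all $a\in\cA$. Hence each $X_j$ is open.

To see that $X_j$ is dense, let $Y\subseteq X(M)$ be non-empty and open. By the claim and by Kaplansky's density theorem, for large $n$ the algebra $N_n$ contains both a family $\rT\in Y$ and a contraction $x\in O_j$. Apply Proposition \ref{p:typeI} to $\rT$ and $x$ inside $N_n\cong B(\ell^2)$. This isomorphism preserves strong and weak convergence of bounded sequences. So for large $m$ we have $\rS^m\in Y$ and $\pi_{\rS^m}(a_m)\in O_j$, and therefore $Y\cap X_j\neq\emptyset$. The Baire category theorem completes the proof.
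\end{proof}

To reach algebras with non-separable predual we form large direct sums, and for this we need many mutually disjoint families. For a TCK family $\rS$, let $z_\rS$ be the central projection of $\cU$ with $\ker\pi_\rS=\cU(I-z_\rS)$. Then $\pi_\rS$ restricts to an isomorphism of $\cU z_\rS$ onto $W^*(\rS)$. We write $\fc=2^{\aleph_0}$.

\begin{corollary}\label{c:many}
For $G$ and $M$ as in Theorem \ref{t:generic}, there is a set $C\subseteq X(M)$ of cardinality $\fc$ such that every $\rS\in C$ boundedly generates $M$, and $z_\rS z_\rT=0$ for distinct $\rS,\rT\in C$.
\end{corollary}

\begin{proof}
Using the projections $p_v\oplus p_v$, we have $X(M\oplus M)=X(M)\times X(M)$. By Theorem \ref{t:generic}, the set $R$ of pairs $(\rS,\rT)$ for which $\rS\oplus\rT$ boundedly generates $M\oplus M$ is comeager. Mycielski's theorem \cite[Theorem 19.1]{Kec95} states that if $X$ is a non-empty Polish space without isolated points and $R\subseteq X^2$ is comeager, then there is a Cantor set $C\subseteq X$ all of whose pairs of distinct points lie in $R$. Take such a set $C\subseteq X(M)$.

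Let $\rS,\rT\in C$ be distinct. Passing to the first coordinate, we see that $\rS$ boundedly generates $M$. Moreover, some $y\in\cU$ has $\pi_\rS(y)=I$ and $\pi_\rT(y)=0$. Then $yz_\rS=z_\rS$ and $yz_\rT=0$, so $z_\rS z_\rT=0$.
\end{proof}

\begin{proposition}\label{p:nonsep}
Let $G$ be a countable branching graph. Every non-zero countably generated, properly infinite, injective von Neumann algebra $M\subseteq B(\cH)$ is boundedly generated by a fully supported, fully coisometric family for $G$.
\end{proposition}

\begin{proof}
The algebra $M$ has a separable weak-$*$ dense C*-subalgebra, so $\overline{M\xi}$ is separable for each $\xi\in\cH$. Restriction to $\overline{M\xi}$ has kernel $M(I-z)$ for a central projection $z$, and $Mz$ has separable predual. If $\xi\neq 0$ is in the range of a given central projection, then $z$ is non-zero and lies below that projection. By Zorn's lemma, $M=\bigoplus_{\alpha<\kappa}M_\alpha$ for some cardinal $\kappa$, where each $M_\alpha$ is non-zero and has separable predual. Normal states of $M$ are determined on the separable subalgebra, so there are at most $\fc$ of them. Hence $\kappa\le\fc$.

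Each $M_\alpha$ is properly infinite and injective. Let $C_\alpha\subseteq X(M_\alpha)$ be given by Corollary \ref{c:many}. We choose $\rS^\alpha\in C_\alpha$ by transfinite recursion, so that the projections $z_\alpha=z_{\rS^\alpha}$ are pairwise orthogonal. Suppose that this has been done for all $\beta<\alpha$. For fixed $\beta$, the projections $z_\rT z_\beta$, $\rT\in C_\alpha$, are pairwise orthogonal in $\cU z_\beta\cong M_\beta$, so only countably many of them are non-zero. In total at most $\max(|\alpha|,\aleph_0)<\fc$ members of $C_\alpha$ are excluded, and we take $\rS^\alpha$ to be any other member.

Put $\rS=\bigoplus_\alpha\rS^\alpha$. This is a fully supported, fully coisometric family in $M$. Given $x=(x_\alpha)\in M$, lift each $x_\alpha$ isometrically to $y_\alpha\in\cU z_\alpha$. Then $\pi_\rS(\sum_\alpha y_\alpha)=x$, so $W^*(\rS)=M$. By Lemma \ref{l:P} we have $\pi_\rS(P)=\bigoplus_\alpha\pi_{\rS^\alpha}(P)=I$, and the same lemma shows that $\rS$ boundedly generates $M$.
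\end{proof}

\section{Classification of self-adjoint free semigroupoid algebras}\label{s:main}

We return to arbitrary graphs and collect the necessary conditions. For countable graphs, the first two items below are due to Davidson, Dor-On and Li \cite[Theorem 4.3 and Corollary 6.13]{DDL20}. We argue directly, since here countability is part of the conclusion.

\begin{proposition}\label{p:nec}
Let $\rS$ be a fully supported TCK family on $\cH$ for a directed graph $G$, and suppose that $\fS$ is self-adjoint. Then:
\begin{enumerate}
\item $G$ is a disjoint union of countable transitive graphs.
\item $\rS$ is fully coisometric.
\item If $G$ is branching, then $\fS$ is countably generated, properly infinite and injective, and every $S_v$ is equivalent to $I$ in $\fS$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each edge $e$ we have $0\neq S_e^*\in S_{s(e)}\fS S_{r(e)}$. Hence $S_{s(e)}S_\lambda S_{r(e)}\neq0$ for some path $\lambda$, which must go from $r(e)$ to $s(e)$. So every edge lies on a cycle, and $G$ is a disjoint union of transitive graphs.

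Fix $v\in V$ and a unit vector $\xi\in S_v\cH$. For each $k$ the projections $S_\lambda S_\lambda^*$ with $|\lambda|=k$ are pairwise orthogonal. Thus only countably many of the vectors $S_\lambda^*\xi$, $\lambda\in E^\bullet$, are non-zero, and their closed span $\cK$ is separable. It contains $\xi$ and is invariant under $\fS^*=\fS$. By \eqref{eq:orth}, for each $k$ the vectors $S_\lambda\xi$ with $s(\lambda)=v$ and $|\lambda|=k$ form an orthonormal family in $\cK$. So only countably many paths have source $v$. Every vertex and edge in the component of $v$ lies on such a path, so this component is countable.

(2) Suppose that $v$ receives an edge, and put $\Delta=S_v-\sum_{r(e)=v}S_eS_e^*$. Then $\Delta S_\lambda=0$ for $|\lambda|\geq 1$, so $\Delta\fS\subseteq\bC\Delta$. Taking adjoints gives $\fS\Delta\subseteq\bC\Delta$. For a cycle $\mu$ at $v$ we get $S_\mu\Delta=\Delta S_\mu\Delta=0$, and therefore $\Delta=S_\mu^*S_\mu\Delta=0$.

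(3) By (1) and (2), $G$ is countable and $\fS=W^*(\rS)$ is generated by a representation of the graph C*-algebra of $G$. That C*-algebra is separable. It is also nuclear, being the Cuntz-Pimsner algebra of a correspondence over $c_0(V)$ \cite[Section 7]{Kat04}. Representations of nuclear C*-algebras generate injective von Neumann algebras \cite{EL77}. So $\fS$ is countably generated and injective.

Fix $v\in V$ and distinct edges $e,f$ with $r(e)=r(f)$. By transitivity there are cycles at $v$ of the form $\mu=\gamma e\alpha$ and $\nu=\gamma f\beta$, for suitable paths $\alpha,\beta,\gamma$. Then $S_\mu^*S_\nu=0$. Hence the partial isometries $S_\mu^kS_\nu$, $k\ge0$, have initial projection $S_v$ and pairwise orthogonal ranges in $S_v\cH$. In particular $S_v$ is properly infinite. Each $S_w$ is equivalent to a subprojection of $S_v$, by means of a path from $w$ to $v$. As $V$ is countable, it follows that $I=\sum_wS_w$ is equivalent to a subprojection of $S_v$. Thus $S_v$ is equivalent to $I$, and $\fS$ is properly infinite.
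\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $M=\fS$ for a fully supported TCK family $\rS$. By Proposition \ref{p:nec}, $\rS$ is fully coisometric and $G$ is a disjoint union of countable transitive graphs $G_i=(V_i,E_i)$. The projections $z_i=\sum_{v\in V_i}S_v$ are non-zero, central in $M$, and sum to $I$. Moreover, $M_i=Mz_i$ is the free semigroupoid algebra of the restricted family for $G_i$.

Conversely, suppose that $G=\bigsqcup_iG_i$ and $M=\bigoplus_iM_i$, where each $M_i$ is the free semigroupoid algebra of a fully supported family for $G_i$. Together these form a fully supported family for $G$. Its free semigroupoid algebra lies in $M$ and contains each $M_i$, so it equals $M$.

It therefore remains to identify the self-adjoint free semigroupoid algebras $M\neq 0$ of a countable transitive graph $G$. There are three cases.

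\begin{enumerate}
\item {\bf $G$ is a point.} The only generator is $I$, so $\fS=\bC I$.

\item {\bf $G$ is a cycle of length $n$.} Suppose that $M=\fS$. The $n$ vertex projections are equivalent in $M$ and sum to $I$, so $M\cong\mathrm{M}_n(Z)$ with $Z=S_vMS_v$. This corner is the WOT-closed span of $S_v$ and the powers of $S_\mu$, where $\mu$ is the cycle of length $n$ at $v$. So $Z$ is abelian and singly generated.

Conversely, let $M=\mathrm{M}_n(Z)$ with $Z$ abelian and countably generated. Then $Z$ is generated by a sequence of projections $(q_k)_{k\geq1}$, and hence by the single element $h=\sum_k3^{-k}q_k$. The unitary $u=e^{ih}$ has spectrum in the arc $\{e^{i\tau}:0\le \tau\le 1/2\}$. By Runge's theorem, $u^*$ is a norm limit of polynomials in $u$. It follows that the closed span of $\{u^k:k\ge1\}$ is $C^*(I,h)$, which is weak-$*$ dense in $Z$. In terms of matrix units, take vertex projections $E_{11},\dots,E_{nn}$ and edge operators $E_{12},\dots,E_{n-1,n},uE_{n1}$. The operators $S_\lambda$ then include $u^kE_{ij}$ for all $i,j$ and all $k\ge1$, so $\fS=M$.

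\item {\bf $G$ is branching.} The stated conditions on $M$ are necessary by Proposition \ref{p:nec}, and sufficient by Proposition \ref{p:nonsep}. \qedhere
\end{enumerate}
\end{proof}

Both halves of Theorem \ref{t:DL} now extend to arbitrary graphs.

\begin{corollary}
A directed graph $G$ has a fully supported CK family with self-adjoint free semigroupoid algebra if and only if it is a disjoint union of countable transitive graphs. For infinite dimensional $\cH$, there is such a family with $\fS=B(\cH)$ if and only if $G$ is countable and branching and $\cH$ is separable.
\end{corollary}

\begin{proof}
Each of the three classes of algebras in Theorem \ref{t:main} has a non-zero member, which gives the first assertion. For the second, $B(\cH)$ is a properly infinite injective factor. It is countably generated exactly when $\cH$ is separable, since every non-zero vector is cyclic for it.
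\end{proof}

\begin{remark}
By Proposition \ref{p:nec}, the conditions defining $X(M)$ lose nothing. Every family for a branching graph with $\fS=M$ is fully coisometric and has vertex projections equivalent to $I$. By Corollary \ref{c:many}, each algebra $M$ in Theorem \ref{t:generic} arises from continuum many pairwise disjoint representations of $\cT(G)$. Finally, the list of algebras in Theorem \ref{t:main} is the same for all countable branching graphs. This contrasts with the non-self-adjoint case, where a transitive row-finite graph can be recovered from its free semigroupoid algebra \cite[Section 9]{DDL20}.
\end{remark}

\end{document}
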